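\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{A short proof of the approximate version of Kelly's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn, Osthus and Treglown proved that an oriented graph on $n$ vertices whose in- and outdegrees are all at least $(1/2-o(1))n$ has $(1/2-o(1))n$ edge-disjoint Hamilton cycles. We give a short proof of this theorem which quotes only K\"onig's edge-colouring theorem and the bounded differences inequality. In particular, it needs no earlier result on Hamilton cycles. The proof also gives polynomial bounds: a large regular tournament on $n$ vertices has at least $n/2-n^{49/50}$ edge-disjoint Hamilton cycles.
\end{abstract}

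\maketitle
\begin{center}MSC2020: 05C20, 05C45, 05C70.\end{center}

\section{Introduction}

One of the oldest questions about Hamilton cycles is when they can be used to partition the edge set of a graph. For complete graphs the answer goes back to Walecki (see~\cite{alspach}). For their orientations, the \emph{tournaments}, an obvious necessary condition is to be \emph{regular}, i.e.~to have all in- and outdegrees equal. Kelly conjectured in 1968 that this is also sufficient (see~\cite{moon}).

\begin{conj}[Kelly]\label{kelly}
The edge set of a regular tournament can be partitioned into Hamilton cycles.
\end{conj}

A regular tournament on $n$ vertices would then have $(n-1)/2$ edge-disjoint Hamilton cycles. K\"uhn, Osthus and Treglown~\cite{KOT} showed that this is asymptotically correct, and that the tournament only needs to be almost complete and almost regular. To state their result, recall that an \emph{oriented graph} is a digraph without loops in which any two vertices span at most one edge. Its \emph{minimum semidegree} $\delta^0(G)$ is the smallest of all its in- and outdegrees.

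\begin{thm}[K\"uhn, Osthus and Treglown]\label{main}
Given $\eta_1>0$, there are $\eta_2>0$ and $n_0$ such that every oriented graph $G$ of order $n\ge n_0$ with $\delta^0(G)\ge(1/2-\eta_2)n$ has at least $(1/2-\eta_1)n$ edge-disjoint Hamilton cycles.
\end{thm}

The purpose of this paper is to give a short and elementary proof of Theorem~\ref{main}. We obtain it in the following quantitative form.

\begin{thm}\label{quant}
There is an absolute constant $n_0$ such that the following is true whenever $n\ge n_0$ and $n^{-1/50}\le\eta\le1/2$. Every oriented graph $G$ of order $n$ with $\delta^0(G)\ge(1/2-10^{-8}\eta^4)n$ has at least $(1-\eta)n/2$ edge-disjoint Hamilton cycles.
\end{thm}

Theorem~\ref{main} follows by taking $\eta:=\min\{\eta_1,1/2\}$ and $\eta_2:=10^{-8}\eta^4$. For regular tournaments we may take $\eta:=n^{-1/50}$, which gives the bound in the abstract.

The proof in~\cite{KOT} relies on the regularity lemma, on bounds for permanents and on a rotation-extension argument. Osthus and Staden~\cite{OS} extended the result to almost regular robust outexpanders of linear degree. Their theorem was used by K\"uhn and Osthus~\cite{KO} to prove Conjecture~\ref{kelly} for all large tournaments.

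The work closest to ours consists of two later proofs, both much shorter than the original one and both of more general results. Ferber, Long and Sudakov~\cite{FLS} divide the graph into many subgraphs, each with a small set of reserved vertices. They cover the other vertices by few paths and link these paths through the reserved set. For the last step they use that oriented graphs with semidegree at least $(3/8+o(1))n$ are Hamilton-connected, which comes from the work of Kelly, K\"uhn and Osthus~\cite{KKO}. Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite{GGKLO} gave a short proof of the theorem of Osthus and Staden along related lines. It uses that robust outexpanders are Hamiltonian~\cite{KOT2} and that random vertex sets inherit robust outexpansion. All these inputs were first proved with the regularity lemma. They can now be obtained without it, by work of Lo and Patel~\cite{LP} and DeBiasio~\cite{DeB}, but they remain substantial theorems.

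Our proof reserves no vertices and quotes no Hamiltonicity theorem. The new point is that a linear forest whose edges are well distributed already contains all the connecting and absorbing edges needed to turn it into a Hamilton cycle. This can then be done greedily.

Section~\ref{sketch} describes the argument and the origin of its ingredients. The two results we quote are stated in Section~\ref{tools}. We prove three lemmas in Section~\ref{useful} and combine them in Section~\ref{proof}. Section~\ref{smaller} explains what the argument does not give.

\section{Sketch of the proof of Theorem~\ref{quant}}\label{sketch}

As in~\cite{FK,KOT}, we begin by setting aside a sparse random subgraph $H$ of $G$. A simple count shows that there are many edges of $G-E(H)$ from any in- or outneighbourhood in $H$ to any other.

Next we split almost all of $G-E(H)$ into about $n/2$ spanning linear forests with few paths. Following~\cite{FKL,FLS}, we partition the vertices into random clusters and join up matchings between the clusters along edge-disjoint Hamilton paths of a complete digraph. We take the matchings between each pair of clusters in a random order, a device used by Ehard, Glock and Joos~\cite{EGJ} to find pseudorandom hypergraph matchings. As a result, each forest $L$ consists of two vertex-disjoint halves $L'$ and $L''$, each of which has linearly many edges from any neighbourhood in $H$ to any other.

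Such edges can be used in two ways. An edge from $N_H^+(t)$ to $N_H^-(s)$ connects a path ending at $t$ to a path starting at $s$. An edge from $N_H^-(s)$ to $N_H^+(t)$ can be replaced by a detour through a path from $s$ to $t$, in the spirit of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We use edges of $L''$ to connect the paths of $L'$ into a cycle, and then edges of $L'$ to absorb what is left of $L''$. This takes few edges of $H$. So we can treat all the forests in turn, provided that we never cut a forest at a vertex which has already lost many of its edges in $H$.

\section{Notation and tools}\label{tools}

\subsection{Notation}
Paths and cycles are always directed, and $xy$ is the edge from $x$ to $y$. The out- and inneighbourhood of a vertex $v$ of $G$ are $N^+_G(v)$ and $N^-_G(v)$. Their sizes are $d_G^+(v)$ and $d_G^-(v)$, and $d_G(v):=d_G^+(v)+d_G^-(v)$. A \emph{neighbourhood in $G$} is any set of the form $N^+_G(v)$ or $N^-_G(v)$. For vertex sets $A$ and $B$, which may intersect, $E_G(A,B)$ is the set of edges $xy$ of $G$ with $x\in A$ and $y\in B$, and $e_G(A,B)$ is its size.

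A \emph{linear forest} is a union of vertex-disjoint paths, where a single vertex counts as a path. So a linear forest $L$ consists of $|V(L)|-e(L)$ paths. Logarithms are natural.

\subsection{Edge colourings and concentration}
We use the following theorems of K\"onig~\cite{konig} and McDiarmid~\cite{mcd}.

\begin{prop}\label{konig}
The edge set of a bipartite graph of maximum degree at most $D$ can be partitioned into $D$ matchings, some of which may be empty.
\end{prop}

\begin{prop}\label{mcd}
Let $X$ be a function of independent random variables $\xi_1,\dots,\xi_N$. Suppose that changing $\xi_j$ alone changes $X$ by at most $c_j$, and that $\sum_jc_j^2\le\sigma^2$, where $\sigma>0$. Then $\mathbb P(|X-\mathbb EX|\ge t)\le2e^{-2t^2/\sigma^2}$ for all $t>0$.
\end{prop}

We always take $t=\sigma\log n$. If $n$ is large and we consider at most $n^5$ such variables $X$, then a union bound gives an outcome in which each of them is within its own $\sigma\log n$ of its mean.

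\section{Useful results}\label{useful}

\subsection{Edges between large sets}
Our first lemma is a known type of estimate (compare~\cite{KS} and~\cite[Section~4.1]{KOT}). We include its proof.

\begin{lemma}\label{dense}
Let $G$ be an oriented graph of order $n$ with $\delta^0(G)\ge0.49n$. If $A,B\subseteq V(G)$ have size at least $\delta^0(G)$, then $e_G(A,B)\ge n^2/50$.
\end{lemma}

\begin{proof}
Put $a:=\delta^0(G)$ and $s:=n-2a\le0.02n$. We may assume that $|A|=|B|=a$. Let $y:=|A\cap B|$. Each vertex is adjacent to at least $n-s$ vertices, and so to at least $y-s$ vertices of $A\cap B$. Counting the edges inside $A\cap B$ gives
\[
e_G(A,B)\ge y(y-s)/2\ge y^2/2-as.
\]
On the other hand, at least $a^2$ edges start in $A$. At most $a(s+y)$ of them end outside $A\cup B$, and at most $\binom a2-\binom y2\le(a^2-y^2)/2$ of them end in $A\setminus B$. Hence
\[
e_G(A,B)\ge a^2-a(s+y)-(a^2-y^2)/2=(a-y)^2/2-as.
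\]
One of $y$ and $a-y$ is at least $a/2$, so $e_G(A,B)\ge a(a/8-s)\ge n^2/50$.
\end{proof}

\subsection{Well-distributed linear forests}
We now cover almost all edges of an oriented graph by linear forests, so that each half of each forest receives its share of any prescribed set of edges.

\begin{lemma}\label{forests}
Let $n$ be sufficiently large and let $n/4\le d\le n$. Let $G$ be an oriented graph of order $n$ whose in- and outdegrees are at most $d$, and let $\mathcal S$ be a family of at most $n^3$ subsets of $E(G)$. Then for some $r$ with $d\le r\le d+n^{0.9}$ there are edge-disjoint spanning linear forests $L_1,\dots,L_r$ in $G$ with the following properties.
\begin{itemize}
\item[(i)] At each vertex, at most $n^{0.9}$ edges of $G$ lie in none of the $L_i$.
\item[(ii)] Each $L_i$ is the union of two vertex-disjoint linear forests $L_i'$ and $L_i''$, each of which contains at least $|S|/(2r)-n^{0.9}$ edges of every $S\in\mathcal S$.
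\end{itemize}
\end{lemma}

\begin{proof}
Fix an even integer $k$ with $n^{1/3}\le k\le2n^{1/3}$. Walecki's sequence
\[
0,\ 1,\ -1,\ 2,\ -2,\ \dots,\ k/2
\]
lists the elements of $\mathbb Z_k$, and its consecutive differences $1,-2,3,\dots,k-1$ list the non-zero elements. So its $k$ translates are Hamilton paths which decompose the complete digraph on $\mathbb Z_k$. Delete the middle edge of the translate by $a$, and call the two resulting paths $Q_a'$ and $Q_a''$. Let $\mathcal Q$ be the set of all these $2k$ paths. Each has $k/2-1$ edges, and every ordered pair $bc$ with $c-b\notin\{0,k/2\}$ is an edge of exactly one of them.

Place the vertices of $G$ independently and uniformly at random into clusters $V_b$, where $b\in\mathbb Z_k$. For $Q\in\mathcal Q$ let $E_Q:=\bigcup_{bc\in E(Q)}E_G(V_b,V_c)$. A given edge of $G$ lies in $E_Q$ with probability $1/(2k)-1/k^2$. Moving one vertex changes each of $|V_b|$ and $|N_G^\pm(v)\cap V_b|$ by at most $1$, and $|S\cap E_Q|$ by at most $n$. So by Proposition~\ref{mcd}, with $\sigma=n^{1/2}$ and $\sigma=n^{3/2}$ respectively, we can fix the clusters so that
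\begin{gather*}
|V_b|\le2n/k,\qquad |N_G^\pm(v)\cap V_b|\le D:=\lceil d/k+n^{1/2}\log n\rceil,\\
|S\cap E_Q|\ge|S|/(2k)-2n^{3/2}\log n
\end{gather*}
for all $b$, $v$, $Q$ and $S\in\mathcal S$. (For the last bound we used $|S|/k^2\le n^{4/3}$.) Put $r:=kD$, so that $d\le r\le d+n^{0.9}$.

For each pair $bc$ with $c-b\notin\{0,k/2\}$, use Proposition~\ref{konig} to partition $E_G(V_b,V_c)$ into $D$ matchings. Number them $M_{bc}^1,\dots,M_{bc}^D$ uniformly at random, independently for different pairs. For $Q\in\mathcal Q$ and $1\le j\le D$, let $L(Q,j)$ have vertex set $\bigcup_{b\in V(Q)}V_b$ and edge set $\bigcup_{bc\in E(Q)}M_{bc}^j$. As $Q$ is a path, $L(Q,j)$ is a linear forest. Let $L_1,\dots,L_r$ be the forests $L(Q_a',j)\cup L(Q_a'',j)$, where $a\in\mathbb Z_k$ and $1\le j\le D$. They are spanning and edge-disjoint. If an edge at $v\in V_b$ lies in none of them, then its other end is in $V_b\cup V_{b+k/2}$. This set has size at most $4n/k\le n^{0.9}$, which proves~(i).

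Finally, fix $S$, $Q$ and $j$, and let $X$ be the number of edges of $S$ in $L(Q,j)$. Since $D\ge n/(4k)$, we have
\[
\mathbb EX=|S\cap E_Q|/D\ge|S|/(2r)-16n^{5/6}\log n.
\]
Moreover, $X$ depends on fewer than $k$ of the numberings, and each of these affects it by at most $2n/k$. So Proposition~\ref{mcd} with $\sigma=2n^{5/6}$ gives numberings for which $X\ge|S|/(2r)-18n^{5/6}\log n$ for all $S$, $Q$ and $j$. This proves~(ii).
\end{proof}

\subsection{Turning a linear forest into a Hamilton cycle}
In the next lemma, $Z$ is a set of vertices at which we do not wish to cut the forest.

\begin{lemma}\label{complete}
Let $L$ be a linear forest with at most $q$ paths which is the union of two vertex-disjoint linear forests $L'$ and $L''$. Let $H$ be an oriented graph on $V(L)$ which is edge-disjoint from $L$, and let $Z\subseteq V(L)$. Suppose that
\[
e_{L'}(A,B),\ e_{L''}(A,B)\ge4(q+|Z|)
\]
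for all neighbourhoods $A$ and $B$ in $H$. Then $L\cup H$ has a Hamilton cycle which contains at most $4q$ edges of $H$ and all the edges of $L$ incident to~$Z$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m$ be the paths of $L'$, where $P_i$ runs from $s_i$ to $t_i$, and put $s_{m+1}:=s_1$. Greedily choose vertex-disjoint edges $x_1y_1,\dots,x_my_m$ of $L''$ with
\[
x_i\in N_H^+(t_i)\quad\text{and}\quad y_i\in N_H^-(s_{i+1}),
\]
so that no $x_i$ or $y_i$ lies in $Z$ or is adjacent in $L$ to a vertex of $Z$. This is possible because each vertex of $Z$ rules out at most four edges, and each earlier choice rules out at most three. Then
\[
C:=P_1x_1y_1P_2x_2y_2\dots P_mx_my_ms_1
\]
is a cycle which contains $L'$.

The forest $L''$ has at most $q-m$ paths, and deleting both ends of an edge increases the number of paths by at most one. So $L''-V(C)$ consists of paths $R_1,\dots,R_\ell$ with $\ell\le q$. Suppose that $R_j$ runs from $u_j$ to $v_j$. Greedily choose distinct edges $w_1z_1,\dots,w_\ell z_\ell$ of $L'$, none incident to $Z$, with
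\[
w_j\in N_H^-(u_j)\quad\text{and}\quad z_j\in N_H^+(v_j).
\]
This is possible because at most $2|Z|+q$ edges are ruled out at each step. Replacing each edge $w_jz_j$ of $C$ by the path $w_jR_jz_j$ gives a Hamilton cycle with $2m+2\ell\le4q$ edges of $H$. Every edge of $L$ which it misses is one of the $w_jz_j$ or is incident to some $x_i$ or $y_i$. None of these edges is incident to~$Z$.
\end{proof}

\section{Proof of Theorem~\ref{quant}}\label{proof}

Let $G$ and $\eta$ be as in the theorem, and put
\[
\theta:=\eta^2/1000\quad\text{and}\quad\eps:=\theta^2/100=10^{-8}\eta^4.
\]
Since $\eta\ge n^{-1/50}$ and $n$ is large, we have $\eps n\ge n^{0.9}$. Since $G$ is oriented, all its in- and outdegrees lie between $(1/2-\eps)n$ and $(1/2+\eps)n$.

\subsection{Reserving a random subgraph}
Form a spanning subgraph $H$ of $G$ by including each edge independently with probability $\eta$. Let $G':=G-E(H)$ and $d:=(1-\eta)n/2+2\eps n$. We claim that $H$ can be chosen so that
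\begin{align}
d-4\eps n\le d_{G'}^\pm(v)&\le d&&\text{for all vertices }v,\label{deg}\\
e_{G'}(A,B)&\ge9\theta n^2&&\text{for all neighbourhoods $A,B$ in $H$}.\label{nbhd}
\end{align}

Both follow from Proposition~\ref{mcd}. For~(\ref{deg}), note that $\mathbb Ed_{G'}^\pm(v)$ is within $\eps n$ of $(1-\eta)n/2$, and take $\sigma=n^{1/2}$.

For~(\ref{nbhd}), fix vertices $u,v$ (possibly equal) and signs $*,\circ\in\{+,-\}$. Let $X$ count the edges of $G'$ from $N_H^*(u)$ to $N_H^\circ(v)$ which are incident to neither $u$ nor $v$. By Lemma~\ref{dense}, $G$ has at least $n^2/50-2n$ edges $xy$ from $N_G^*(u)$ to $N_G^\circ(v)$ with $x,y\notin\{u,v\}$. Such an edge is counted by $X$ if it is not in $H$, while the edge between $u$ and $x$ and the edge between $v$ and $y$ are both in $H$. These three edges are distinct, so this has probability $\eta^2(1-\eta)\ge\eta^2/2$. Thus $\mathbb EX\ge10\theta n^2-2n$. Each of the at most $2n$ edges of $G$ at $u$ or $v$ affects $X$ by at most $n$, and every other edge affects it by at most $1$. So we may take $\sigma=2n^{3/2}$. Since $\theta n^2\ge n^{1.9}$, the claim follows.

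\subsection{Choosing the linear forests}
Apply Lemma~\ref{forests} to $G'$ and $d$. Here $\mathcal S$ consists of $E(G')$ and the at most $4n^2$ sets $E_{G'}(A,B)$, where $A$ and $B$ are neighbourhoods in $H$. We obtain forests $L_1,\dots,L_r$ with $d\le r\le d+\eps n$. In particular, $(1-\eta)n/2\le r\le n/2$, and $\delta^0(G')\ge r-5\eps n$ by~(\ref{deg}). The forests have the following properties.
\begin{itemize}
\item[(a)] Each $L_i$ has at most $q:=22\eps n$ paths.
\item[(b)] Each vertex $v$ satisfies $\sum_{i=1}^r(2-d_{L_i}(v))\le11\eps n$.
\item[(c)] $e_{L_i'}(A,B),\,e_{L_i''}(A,B)\ge8\theta n$ for all $i$ and all neighbourhoods $A,B$ in~$H$.
\end{itemize}
Indeed, Lemma~\ref{forests}(ii) with $S=E(G')$ and the bound $r\ge n/4$ give
\[
e(L_i)\ge n(r-5\eps n)/r-2\eps n\ge n-22\eps n,
\]
which is~(a). Lemma~\ref{forests}(i) gives $\sum_id_{L_i}(v)\ge2(r-5\eps n)-\eps n$, which is~(b). Finally, (c) follows from Lemma~\ref{forests}(ii), (\ref{nbhd}) and $2r\le n$.

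\subsection{Completing the forests to Hamilton cycles}
We construct Hamilton cycles $C_1,\dots,C_r$ one after another. Given $C_1,\dots,C_{i-1}$, let $U_i$ be the spanning subgraph of $H$ formed by the edges of $H$ on these cycles, and let
\[
H_i:=H-E(U_i)\quad\text{and}\quad Z_i:=\{v:d_{U_i}(v)\ge\theta n\}.
\]
We require that
\begin{itemize}
\item[($\star$)] $C_i$ lies in $L_i\cup H_i$, has at most $4q$ edges in $H_i$, and contains all the edges of $L_i$ incident to $Z_i$.
\end{itemize}
Cycles chosen in this way are edge-disjoint. As $r\ge(1-\eta)n/2$, it suffices to show that $C_i$ exists whenever $i\le r$ and $C_1,\dots,C_{i-1}$ satisfy~($\star$).

First, $\theta n|Z_i|\le2e(U_i)\le8qr\le4qn$. Thus $|Z_i|\le4q/\theta=0.88\,\theta n$, and so
\begin{equation}\label{small}
q+|Z_i|\le\theta n.
\end{equation}

Next, every vertex $v$ satisfies
\begin{equation}\label{load}
d_{U_i}(v)\le2\theta n.
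\end{equation}
This is clear if $v\notin Z_i$. Otherwise let $j<i$ be maximal with $v\notin Z_j$, which exists since $Z_1=\emptyset$. Then $C_1,\dots,C_j$ together use at most $\theta n+2$ edges of $H$ at $v$. For $j<\ell<i$ we have $v\in Z_\ell$, so by~($\star$) the cycle $C_\ell$ uses at most $2-d_{L_\ell}(v)$ edges of $H$ at $v$. Now~(b) gives $d_{U_i}(v)\le\theta n+2+11\eps n\le2\theta n$.

By~(\ref{load}), each neighbourhood in $H_i$ arises from a neighbourhood in $H$ by deleting at most $2\theta n$ vertices. In a linear forest, at most one edge starts and at most one edge ends at any given vertex. So~(c) and~(\ref{small}) imply that
\[
e_{L_i'}(A,B),\ e_{L_i''}(A,B)\ge8\theta n-4\theta n\ge4(q+|Z_i|)
\]
for all neighbourhoods $A$ and $B$ in $H_i$. Together with~(a), this allows us to apply Lemma~\ref{complete} to $L_i$, $H_i$ and $Z_i$. We obtain a Hamilton cycle $C_i$ satisfying~($\star$). This completes the proof of Theorem~\ref{quant}, and hence of Theorem~\ref{main}.\qed

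\section{Oriented graphs of smaller semidegree}\label{smaller}

The last section of~\cite{KOT} sketches an extension of Theorem~\ref{main} to almost regular oriented graphs of semidegree at least $(3/8+o(1))n$. This extension also follows from~\cite{OS} or~\cite{GGKLO}. We have not reproved it here, and our argument does not reach it as it stands, because the conclusion of Lemma~\ref{dense} can fail in that range. For example, take classes $V_0,\dots,V_4$ of size $n/5$ and all edges from $V_i$ to $V_{i+1}\cup V_{i+2}$, with indices modulo~$5$. All in- and outdegrees equal $2n/5$, yet no edge goes from the neighbourhood $V_1\cup V_2$ to the neighbourhood $V_0\cup V_1$. So the single edges in Lemma~\ref{complete} would have to be replaced by larger connecting and absorbing structures.

\end{document}
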